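\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Code}{\mathcal{C}}

\begin{document}

\title{Power sums and the second minimum weight of the code of points and hyperplanes in $PG(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Polverino and Zullo showed that a nonzero word of weight at most $2q^{n-1}$ in the $p$-ary code of points and
hyperplanes of $PG(n,q)$ is a multiple of a hyperplane or of the difference of two hyperplanes. We give a short,
self-contained proof, valid for all $n\geq 2$ and all prime powers $q$. It consists of a count on the lines
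through a single point, controlled by one linear form and one quadratic form.

\section{Introduction}

Let $n\geq 2$ and let $q$ be a power of the prime $p$. Write $\theta_m=q^m+\cdots+q+1$ for the number of points
of $PG(m,q)$. We regard the incidence vector $v^X$ of a set $X\subseteq PG(n,q)$ as the $\F_p$-valued function
equal to $1$ on $X$ and to $0$ elsewhere. The code $\Code(n,q)$ is the $\F_p$-span of the vectors $v^H$, where
$H$ runs over the hyperplanes. The \emph{support} $\supp(c)$ of a codeword $c$ is the set of points where $c$
does not vanish, and its \emph{weight} is $\wt(c)=|\supp(c)|$.

\smallskip

The lightest codewords are described by a classical result.

\begin{thm}[see \cite{AK}]\label{mw}
The minimum weight of $\Code(n,q)$ is $\theta_{n-1}$, and it is attained exactly by the words $av^H$, with $H$ a
hyperplane and $a\in\F_p^*$.
\end{thm}

For planes of prime order, the next weight and the words attaining it were found by Chouinard \cite{Ch}.
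Lavrauw, Storme, Sziklai and Van de Voorde \cite{LSSV} excluded the weights strictly between $\theta_{n-1}$ and
$2q^{n-1}$ when $p>5$. Polverino and Zullo then settled the general case, as follows.

\begin{thm}[{\cite[Theorem 1.4]{PZ}}]\label{main}
For every $n\geq2$ and every prime power $q$:
\begin{enumerate}
  \item no word of $\Code(n,q)$ has weight strictly between $\theta_{n-1}$ and $2q^{n-1}$;
  \item the words of $\Code(n,q)$ of weight $2q^{n-1}$ are exactly the words $a(v^H-v^{H'})$, with $H\neq H'$
        hyperplanes and $a\in\F_p^*$.
\end{enumerate}
\end{thm}

Their proof treats the plane first and continues by induction on $n$. It relies on results about minimal blocking
sets, on Theorem \ref{mw} and on the classification of the minimum weight words of
$\Code(2,q)\cap\Code(2,q)^\perp$. Heavier codewords have since been classified under restrictions on $q$, see
for instance \cite{ADSW,Bag,SW}.

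\smallskip

The simplest earlier proof of Theorem \ref{main} known to us is due to Adriaensen \cite[Section 4]{Adr}. It is
self-contained and starts from a lemma of Blokhuis, Brouwer and Wilbrink \cite{BBW}: if $v^X\in\Code(2,q)$ and
$P\notin X$, then the tangents through $P$ touch $X$ in collinear points. Adriaensen uses an extension of this
lemma to $PG(n,q)$, which he attributes to Polverino and Zullo, together with an argument involving plane arcs.

\smallskip

In this paper we obtain Theorem \ref{mw} and both parts of Theorem \ref{main} from a single statement,
Proposition \ref{half}. Think of a codeword as a distribution of mass on each line through a suitable point $P$,
with $P$ removed. The centres of mass lie on a hyperplane and, for $q\geq4$, the variance is a quadratic form in
the direction of the line. The variance is zero if the mass sits at one point and nonzero if it sits at exactly
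two. For a word of small weight this rules out the lines with two points, and then most lines have only one.
The argument needs no separate planar case, no induction on the dimension, and no blocking sets, arcs or dual
code.

\smallskip

Two of its ingredients come from earlier work. The statement about centres of mass is a form of the lemma of
\cite{BBW} and of its extension in \cite{Adr}; a planar version in which $P$ may lie in the support is due to
Bagchi \cite[Lemma 2.4]{Bag}. The last step, subtracting a hyperplane to lower the weight, is used in
\cite[Lemma 3.4]{Bag} and in \cite{ADSW}. What we add is the use of the variance, together with the choice of
$P$, to pass directly from the first of these ingredients to the second.

\section{Preliminaries}

\subsection{Combinations of two hyperplanes}

Two distinct hyperplanes $H$ and $H'$ share $\theta_{n-2}$ points, and each has $q^{n-1}$ further points. Hence,
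for $a,b\in\F_p^*$,
\begin{equation}\label{two}
\wt(av^H+bv^{H'})=
\begin{cases}
2q^{n-1} & \text{if } a+b=0,\\
2q^{n-1}+\theta_{n-2} & \text{otherwise.}
\end{cases}
\end{equation}

\subsection{Power sums on the lines through a point}\label{sums}

Fix a codeword $c=\sum_H\alpha_Hv^H$, with $\alpha_H\in\F_p$, and put $\sigma=\sum_H\alpha_H$. Given a point
$P$, choose homogeneous coordinates $(x,t)\in\F_q^n\times\F_q$ in which $P=(0,1)$. The $\theta_{n-1}$ lines
through $P$ are
$$ l_x=\{P\}\cup\{(x,t): t\in\F_q\}, \qquad x\neq0, $$
one for each point $\langle x\rangle$ of $PG(n-1,q)$. A hyperplane $H$ not containing $P$ has an equation
$t=L_H(x)$, with $L_H$ a linear form. (Forms are allowed to be zero.) For $x\neq0$ define
$$ m_k(x)=\sum_{t\in\F_q}c(x,t)\,t^k\in\F_q, $$
with the convention $0^0=1$.

\begin{lem}\label{forms}
The function $m_0$ is the constant $\sigma-c(P)$. If $q\geq3$, then $m_1$ is given by a linear form. If
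$q\geq4$, then $m_2$ is given by a quadratic form.
\end{lem}

\begin{proof}
Let $0\leq k\leq q-2$, so that $\sum_{t\in\F_q}t^k=0$. If $P\in H$, then $v^H(x,t)$ does not depend on $t$, and
so $H$ contributes $0$ to $m_k(x)$. If $P\notin H$, then $v^H(x,t)$ is $1$ for $t=L_H(x)$ and $0$ for every other
$t$. Therefore
$$ m_k(x)=\sum_{H\not\ni P}\alpha_H\,L_H(x)^k. $$
Since $c(P)=\sum_{H\ni P}\alpha_H$, the three claims are the cases $k=0,1,2$.
\end{proof}

\section{The codewords of $\Code(n,q)$ of weight at most $2q^{n-1}$}

\begin{prop}\label{half}
Let $q\geq3$ and let $c\in\Code(n,q)$ satisfy $0<\wt(c)\leq2q^{n-1}$. Then there are a hyperplane $H$ and an
element $a\in\F_p^*$ such that $c$ takes the value $a$ at more than half of the points of $H$.
\end{prop}

\begin{proof}
Put $S=\supp(c)$ and keep the notation of Section \ref{sums}. Since $0<|S|<\theta_n$, the word $c$ is not
constant, so there is a point $P$ with $c(P)\neq\sigma$. \emph{We choose such a point in $S$ whenever this is
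possible.} Let $a=m_0=\sigma-c(P)\in\F_p^*$.

Say that a line through $P$ has \emph{type} $i$ if it contains exactly $i$ points of $S\setminus\{P\}$. As
$m_0\neq0$, no line has type $0$. If $l_x$ has type $1$ and $(x,t)$ is its point in $S\setminus\{P\}$, then
\begin{equation}\label{one}
c(x,t)=a,\qquad m_1(x)=at,\qquad m_2(x)=at^2.
\end{equation}
By Lemma \ref{forms}, the equation $at=m_1(x)$ defines a hyperplane $H$, which does not contain $P$. By
\eqref{one}, every line of type $1$ meets $H$ in a point where $c$ has the value $a$. So it is enough to show
that the number $N$ of lines of type $1$ satisfies $2N>\theta_{n-1}$.

\smallskip

If no line has type $2$, this follows from
$$ 2\theta_{n-1}>|S|\geq N+3(\theta_{n-1}-N). $$

Suppose now that some line $l_y$ has type $2$. Let $(y,r)$ and $(y,s)$ be its points in $S\setminus\{P\}$, and
let $u$ and $w$ be the respective values of $c$. Then $P\in S$: otherwise $u+w=m_0=\sigma$, so $u\neq\sigma$,
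and the point $(y,r)\in S$ could have been chosen in place of $P$. Hence
$$ 2q^{n-1}\geq|S|\geq1+N+2(\theta_{n-1}-N), $$
which gives
\begin{equation}\label{many}
N>2\theta_{n-2}.
\end{equation}
If $q=3$, then $\theta_{n-1}=3\theta_{n-2}+1<2N$, as required.

If $q\geq4$, then $D=am_2-m_1^2$ is a quadratic form by Lemma \ref{forms}. By \eqref{one}, $D(x)=0$ whenever
$l_x$ has type $1$, whereas
$$ D(y)=(u+w)(ur^2+ws^2)-(ur+ws)^2=uw(r-s)^2\neq0. $$
Thus $D$ restricts to a nonzero binary quadratic form on each of the $\theta_{n-2}$ lines of $PG(n-1,q)$ through
$\langle y\rangle$, and has at most two zeros on each of them. These lines cover $PG(n-1,q)$, so
$N\leq2\theta_{n-2}$, contradicting \eqref{many}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mw} and \ref{main}]
For $a\in\F_p^*$ and distinct hyperplanes $H,H'$, the words $av^H$ and $a(v^H-v^{H'})$ have weights
$\theta_{n-1}$ and $2q^{n-1}$ respectively, and $\theta_{n-1}<2q^{n-1}$. It therefore suffices to show that every
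codeword $c$ with $0<\wt(c)\leq2q^{n-1}$ has one of these two forms.

\smallskip

Let $q\geq3$. We use induction on $\wt(c)$. Take $H$ and $a$ as in Proposition \ref{half} and put $c'=c-av^H$.
The words $c$ and $c'$ agree outside $H$. On $H$, the word $c$ is nonzero at more than half of the points and
$c'$ at fewer than half. So $\wt(c')<\wt(c)\leq2q^{n-1}$. By induction, $c'$ is zero or has one of the two
forms, and its weight excludes the second. Hence $c=av^H+bv^{H'}$ for some hyperplane $H'$ and some $b\in\F_p$.
If $b=0$ or $H'=H$, then $c$ is a multiple of $v^H$. Otherwise \eqref{two} forces $b=-a$.

\smallskip

Finally, let $q=2$. The points are the nonzero vectors of $\F_2^{n+1}$, and the incidence vectors of the
hyperplanes are the functions $1+L$, with $L$ a nonzero linear form. As $c$ is not constant, it equals $1+L$ or
$L$ for some $L\neq0$. The first is the incidence vector of a hyperplane. The second is the difference of the
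incidence vectors $1+L'+L$ and $1+L'$, for any linear form $L'\notin\{0,L\}$.
\end{proof}

\end{document}
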